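\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\AAA}{\mathcal A}
\newcommand{\BBB}{\mathcal B}
\newcommand{\HHH}{\mathcal H}
\newcommand{\JJJ}{\mathcal J}
\newcommand{\KKK}{\mathcal K}
\newcommand{\NNN}{\mathcal N}
\newcommand{\PPP}{\mathcal P}
\newcommand{\dd}{\mathbf d}
\newcommand{\wh}{\widehat}
\newcommand{\ov}{\overline}
\newcommand{\pf}{postcritically finite }

\title[Core entropy of Newton maps]{A short proof of the continuity criterion for the core entropy of Newton maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

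\begin{abstract}
We give a short proof, with a necessary correction, of Yan Gao's theorem on the continuity of the core entropy at generic \pf Newton maps. Upper semi-continuity comes from counting laps on regulated arcs. The limit inferior is found by lifting paths and by Rouch\'e's theorem. The correction is that, in the continuity criterion, a renormalization polynomial must be perturbed factor by factor. An example of degree $19$ shows that one implication of the original statement is otherwise false.

\vspace{0.1cm}
\noindent{\bf Keywords and phrases}: core entropy, Newton map, lap number, critical marking, renormalization.

\vspace{0.1cm}
\noindent{\bf AMS(2020) Subject Classification}: 37B40, 37F10, 37F20.
\end{abstract}
\maketitle

\section{Introduction}

The entropy of a piecewise monotone interval map is the growth rate of the number of laps of its iterates \cite{MS,MT}. For a \pf complex polynomial, W.~Thurston replaced the interval by the Hubbard tree and called the resulting number the \emph{core entropy}. It varies continuously among \pf polynomials of a given degree. This is due to Tiozzo \cite{Ti} and Dudko--Schleicher \cite{DS} in degree two, and to Gao--Tiozzo \cite{GT} in general.

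Gao \cite{Ga1} extended the notion to the set $\NNN_d^{\rm pf}$ of \pf Newton maps $f=z-\mathsf p/\mathsf p'$ of degree $d\ge3$. Here $h(f)$ is the topological entropy of $f$ on the extended Newton graph of Lodge, Mikulich and Schleicher \cite{LMS}. That graph contains a Hubbard tree for each of finitely many disjoint (filled) \emph{small Julia sets}, which $f$ permutes. Near a small Julia set of period $p$, the map $f^p$ is hybrid equivalent to a \pf polynomial, called a \emph{renormalization polynomial} of $f$. The number $h(f)$ is the largest of the core entropies of these polynomials, each divided by its period. Those attaining the maximum are \emph{entropy-maximal}. If there is no small Julia set, then $f$ is \emph{non-renormalizable} and $h(f)=0$. The map $f$ is \emph{generic} if no critical orbit contains $\infty$.

A perturbation may disconnect a small Julia set. So let $\PPP_\delta$ be the space of monic centered polynomials of degree $\delta$, and let $\PPP_\delta^{\rm ppf}$ consist of the \emph{partial postcritically finite} ones, whose bounded critical orbits are finite. The core entropy $h(Q)$ of such a polynomial is its entropy on the \emph{Hubbard forest} $\HHH_Q$, the union of the regulated arcs between points of bounded critical orbits.

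Gao's main theorem \cite[Theorem 1.3]{Ga1} makes three assertions about a generic $f$. The function $h$ is upper semi-continuous at $f$. It is continuous at $f$ if $f$ is non-renormalizable. For renormalizable $f$, it is continuous at $f$ if and only if
\begin{itemize}
\item[$(\star)$] $h:\PPP_\delta^{\rm ppf}\to\R$ is continuous at some entropy-maximal renormalization polynomial of $f$, where $\delta$ is the degree of that polynomial.
\end{itemize}

The ``only if'' needs a correction. The map $f^p$ is a composition of $p$ maps, and perturbing $f$ can only perturb the factors. We keep track of them by a special case of Milnor's mapping schemata (see \cite{IK}). Let $\dd=(d_0,\dots,d_{p-1})$ be positive integers with product $\delta\ge2$. A \emph{cyclic polynomial} of type $\dd$ is a map
\[
Q:\Z/p\times\C\to\Z/p\times\C,\qquad Q(i,z)=(i+1,Q_i(z)),\qquad Q_i\in\PPP_{d_i},
\]
where $\PPP_1=\{{\rm id}\}$. Its \emph{return maps}, the restrictions of $Q^p$ to the $p$ planes, belong to $\PPP_\delta$. The set $\PPP_\dd^{\rm ppf}$, the forest $\HHH_Q$ and the entropy $h(Q)$ are defined as before. Each cycle of small Julia sets of $f$ straightens to a \pf cyclic polynomial, whose return maps are the renormalization polynomials of the cycle. Let $\mathfrak C(f)$ be the list of these cyclic polynomials, one for each cycle.

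In Definition \ref{def:marking} we attach to every \pf cyclic polynomial $P$ a number $\mu(P)$, computed from finitely many transition matrices.

\begin{proposition}\label{pro:key}
For every \pf cyclic polynomial $P$ of type $\dd$,
\[
\mu(P)\le\liminf_{\PPP_\dd^{\rm ppf}\ni Q\to P}h(Q)\le\limsup_{\PPP_\dd^{\rm ppf}\ni Q\to P}h(Q)\le h(P).
\]
The first inequality is an equality if $p=1$, or if $P\in\mathfrak C(f)$ for some $f\in\NNN_d^{\rm pf}$.
\end{proposition}

Constant sequences are allowed in all such limits. The main result follows.

\begin{theorem}\label{thm:main}
Let $f\in\NNN_d^{\rm pf}$ be generic.
\begin{enumerate}
\item The function $h:\NNN_d^{\rm pf}\to\R$ is upper semi-continuous at $f$. If $f$ is non-renormalizable, it is continuous at $f$.
\item If $f$ is renormalizable, then
\[
\liminf_{g\to f}h(g)=\max_{P\in\mathfrak C(f)}\mu(P).
\]
Moreover, $h$ is continuous at $f$ if and only if some $P\in\mathfrak C(f)$ with $h(P)=h(f)$ is a point of continuity of $h:\PPP_\dd^{\rm ppf}\to\R$, where $\dd$ is the type of $P$.
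\item Condition $(\star)$ implies that $h$ is continuous at $f$. The converse holds for renormalizable $f$ if, in each cycle, at most one small Julia set contains Julia critical points.
\end{enumerate}
\end{theorem}

Parts (1) and (3) are Gao's assertions, except for the hypothesis added to the converse. Part (2) is the criterion that holds in all cases. We do not prove the converse without the added hypothesis, because it is false.

\begin{theorem}\label{thm:example}
There is a generic renormalizable $f\in\NNN_{19}^{\rm pf}$ at which $h$ is continuous, although $(\star)$ fails.
\end{theorem}

The proof in \cite{Ga1} obtains upper semi-continuity from the realization of critical portraits, Thurston's entropy algorithm and the continuity theorem of \cite{GT}. It attains the limit inferior by a surgery, which requires the Cui--Tan characterization of sub-hyperbolic maps \cite{CT}, two analyses of Thurston obstructions and a distortion theorem. Our proof of Theorem \ref{thm:main} uses none of these, and no result of \cite{Ga1}. A count of laps replaces the first group of tools, and a finite system of equations replaces the second. Nor do we use the recent continuity theorem of \cite{Ga2}, which concerns a different extension of the core entropy.

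Several ideas are borrowed. The markings of Julia critical points, the minimum over markings, the capture of critical points by the roots and the reduction in Lemma \ref{lem:reduction} come from \cite{Ga1}. For $p=1$, Proposition \ref{pro:key} is a form of \cite[Proposition 1.2]{Ga1}. Deducing upper semi-continuity from the submultiplicativity of lap numbers is classical on the interval \cite{MS,MT}. Transition matrices on arcs between postcritical points are Thurston's. The rescaling in Section \ref{sec:example} follows McMullen \cite{Mc}.

\medskip
\noindent{\bf Organization of the paper.} Section \ref{sec:pre} collects the background, and Section \ref{sec:perturbation} studies regulated arcs under perturbation. Section \ref{sec:poly} proves the inequalities of Proposition \ref{pro:key}, and Section \ref{sec:capture} shows that the lower one is attained. Theorem \ref{thm:main} is proved in Section \ref{sec:newton}. Section \ref{sec:example} contains the example and is not needed for the rest.

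\section{Preliminary}\label{sec:pre}

\subsection{Dynamics of cyclic polynomials}
Polynomial dynamics \cite{DH1} applies to a cyclic polynomial $Q$ through its return maps. We write $\KKK_Q$ and $\JJJ_Q$ for the filled Julia set and the Julia set. The \emph{potential} $G_Q$ is the Green function, scaled in each plane so that $G_Q\circ Q=\lambda G_Q$ with $\lambda=\delta^{1/p}$. Fatou components of $Q$ are understood to be bounded.

Let $Q\in\PPP_\dd^{\rm ppf}$. Each Fatou component is a Jordan domain with exactly one point of finite orbit, its \emph{center}. The components of $\KKK_Q$ are locally connected \cite{PT}. Two points $x,y$ of one component are joined by a unique regulated arc $[x,y]$, which meets each closed Fatou component in a connected subset of two closed internal rays. From now on \emph{arc} means regulated arc, possibly a point.

We use the following standard facts. Two arcs have connected intersection. The image of an arc is a finite tree made of arcs. Hence $Q$ maps an arc on which it is locally injective homeomorphically onto an arc. If $Q$ is postcritically finite, a Julia point interior to an arc is the landing point of two external rays that separate the ends of the arc.

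\subsection{Topological entropy and lap numbers}
For an arc $\gamma$, let $\ell_N(\gamma)$ be the least number of subarcs, called \emph{laps}, into which $\gamma$ can be divided so that $Q^N$ is injective on each. A non-empty family $\AAA$ of arcs is \emph{invariant} if it contains all subarcs of its members, and the images of those members on which $Q$ is injective. Put $\ell_N(\AAA)=\max_{\gamma\in\AAA}\ell_N(\gamma)$.

Let $S\subset\KKK_Q$ be finite and forward invariant. Suppose that $Q$ is injective on every member of $\AAA$ whose interior misses $S$. An \emph{edge} is a non-degenerate member that meets $S$ exactly in its endpoints. The image of an edge is a concatenation of edges, which defines a transition matrix $M$. Let $M^N(e)$ be the sum of the row of $M^N$ indexed by the edge $e$.

\begin{lemma}\label{lem:laps}
The limit $h(\AAA):=\lim\frac1N\log\ell_N(\AAA)$ exists, and equals $\log^+$ of the spectral radius of $M$ (zero if there are no edges).
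\end{lemma}
\begin{proof}
The set $Q^{-N}(S)$ divides an edge $e$ into $M^N(e)$ pieces, and $Q^N$ is injective on each. A lap contains at most $\#S$ points of $Q^{-N}(S)$. Thus
\[
M^N(e)/\#S\le\ell_N(e)\le M^N(e).
\]
A member of $\AAA$ with an endpoint in $S$ consists of distinct edges followed by an arc that is mapped injectively onto another member with an endpoint in $S$. By induction it has at most $1+\sum_{k\le N}\sum_eM^k(e)$ laps. An arbitrary member is mapped injectively until it meets $S$, and then splits into two such members.
\end{proof}

Take for $\AAA$ the family of all arcs, and write $\ell_N(Q)$ for $\ell_N(\AAA)$. Take for $S$ the vertex set of $\HHH_Q$, so that $M$ is the Markov matrix of the forest. Clearly $\ell_{N+N'}(Q)\le\ell_N(Q)\ell_{N'}(Q)$. Therefore
\begin{equation}\label{eq:inf}
h(Q)=\lim_{N\to\infty}\tfrac1N\log\ell_N(Q)=\inf_N\tfrac1N\log\ell_N(Q).
\end{equation}
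The same argument shows that adding finitely many finite orbits to the forest does not change its entropy.

Every arc splits into at most $\ell_p(Q)$ pieces that are mapped injectively into a prescribed plane. So $h(\AAA)$ can be computed from the members of $\AAA$ in any one plane. In particular, every return map of $Q$ has core entropy $p\,h(Q)$.

\subsection{Polynomial-like maps and renormalization}
A \emph{polynomial-like cycle} $F:U\to V$ consists of smooth disks $U_i\Subset V_i$, $i\in\Z/p$, and proper holomorphic maps $U_i\to V_{i+1}$ of degrees $d_i$. By the Straightening Theorem (\cite{DH2}, \cite[Theorem A]{IK}), a hybrid conjugacy $\varphi$ takes $F$ to a cyclic polynomial $P$. If no critical point escapes, $P$ is unique up to affine conjugacy. Steps of degree one are just changes of coordinate. The next lemma is proved by an argument of \cite{DH2}.

\begin{lemma}\label{lem:straighten}
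Let $F$ be postcritically finite. Then $\varphi$ can be chosen with the following property. If holomorphic maps $F_n$ converge to $F$ near $\ov U$, the cycles $F_n:F_n^{-1}(V)\to V$ have, for large $n$, straightenings $(\varphi_n,Q_n)$ converging to $(\varphi,P)$.
\end{lemma}
\begin{proof}
One constructs $\varphi$ by extending $F$ to a smooth quasiregular map equal to $z^{d_i}$ near $\infty$, so that each orbit meets the non-holomorphic region a bounded number of times. One then integrates the invariant Beltrami coefficient that vanishes near $\infty$ and on the filled Julia set. The extensions of $F_n$ can be chosen to converge in $C^1$ to that of $F$. Their coefficients are then uniformly bounded away from $1$, and converge off the Julia set of $F$, which has zero area. So the normalized solutions converge.
\end{proof}

\subsection{Basic results of Newton maps}\label{sec:basic}
Let $f\in\NNN_d^{\rm pf}$. Let $\BBB_f$ be the union of the basins of the roots and the iterated preimages of $\infty$, including $\infty$. The components of $\ov\C\setminus\BBB_f$ are the \emph{fibers}, and $f$ maps fibers into fibers. We use the structure theory on which the definition of $h(f)$ rests; see \cite[Section 3 and Proposition 5.1]{DLSS} and \cite{LMS}.
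\begin{itemize}
\item[(N1)] Each fiber is compact. It has arbitrarily small Jordan neighborhoods whose boundaries consist of finitely many compact curves in the basins of the roots and ends of internal rays landing at iterated preimages of $\infty$.
\item[(N2)] A fiber of period $p$ whose cycle contains no critical point is a point. Otherwise it is the filled Julia set of a polynomial-like restriction of $f^p$. The latter fibers are the small Julia sets.
\item[(N3)] The extended Newton graph is the union of two compact forward invariant sets. One lies in $\BBB_f$, apart from finitely many preperiodic points. The other is a forest, whose non-trivial periodic components are Hubbard trees of the small Julia sets, extended by finitely many finite orbits.
\end{itemize}
By (N2), $f$ restricts to a polynomial-like cycle in arbitrarily small neighborhoods of each cycle of small Julia sets. This defines $\mathfrak C(f)$. Every orbit in $\BBB_f$ converges to a fixed point, so the first set in (N3) carries no entropy. The entropy of a forest is carried by its periodic components. Hence
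\begin{equation}\label{eq:newton}
h(f)=\max_{P\in\mathfrak C(f)}h(P),\qquad\text{where }\max\emptyset=0.
\end{equation}

\section{Perturbation of regulated arcs}\label{sec:perturbation}

In this section and the next, $P$ is a \pf cyclic polynomial and $Q_n\to P$ in $\PPP_\dd^{\rm ppf}$. A preperiodic Julia point of $P$ is \emph{stable} if its orbit contains no critical point. The following lemma is standard; compare \cite[Appendix B]{GM}.

\begin{lemma}\label{lem:stable}
\begin{enumerate}
\item Each center $a$ of $P$ has a continuation $a_n\to a$, a center of $Q_n$ with the same local degree, and $Q_n(a_n)=P(a)_n$. A compact subset of the Fatou component of $a$ lies in that of $a_n$ for large $n$.
\item An external or internal ray landing at a stable point is a uniform limit of smooth rays of $Q_n$ landing at the continuation of that point.
\end{enumerate}
The same holds for convergent sequences in $\NNN_d^{\rm pf}$.
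\end{lemma}
\begin{proof}
Attracting cycles persist, together with compact parts of their basins. By induction on the preperiod, $Q_n$ has a point $a_n$ of finite orbit near $a$, and it is a center. The critical points of $Q_n$ near $a$ have finite orbits, so they all equal $a_n$. This proves (1).

Consequently the B\"ottcher coordinates converge, and so do compact parts of rays. The end of a periodic ray is generated by a contracting inverse branch at its landing point. The end of any other ray in (2) is a univalent pullback of a periodic one.
\end{proof}

A \emph{cut} is a line $\Gamma=R\cup[u,u']\cup R'$, where $R\ne R'$ are external rays landing at stable points $u,u'$ that either coincide or lie on the boundary of one Fatou component. By Lemma \ref{lem:stable}, it has a continuation $\Gamma_n\to\Gamma$, and $\Gamma_n\cap\KKK_{Q_n}$ is an arc.

For a center $z$, let $\wh z$ be the closure of its Fatou component. For a Julia point $z$, let $\wh z=\{z\}$.

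\begin{lemma}\label{lem:cut}
Let $x,y,z$ be Julia points or centers in one plane, with $\wh z\cap[x,y]=\emptyset$. Then there is a cut with $z$ on one side, such that each of $x,y$ is either on the other side or a center lying on the cut. In particular, any two Julia points of one plane are separated by a cut.
\end{lemma}
\begin{proof}
A preperiodic Julia point whose cycle is not postcritical is stable. So stable points are dense in the boundary of every Fatou component.

Let $I$ be the shortest arc from $[x,y]$ to $\wh z$. It is non-degenerate and lies in $[x,z]\cap[y,z]$. Suppose that $I$ meets a Fatou component $\Omega$, and let $e$ be the last point of $I$ in $\ov\Omega$. Unless $x$ is the center of $\Omega$, the arc $[x,z]$ enters $\ov\Omega$ at a boundary point other than $e$. The same holds for $y$. Take stable points $u,u'\in\partial\Omega$ close to $e$, one on each side.

If $I\subset\JJJ_P$, it suffices to find a stable point in the interior of $I$. Since $P$ expands the orbifold metric, its iterates cannot all be injective on a non-degenerate arc in $\JJJ_P$. So precritical points are dense in $I$, and some image of $I$ covers an edge of $\HHH_P$ lying in $\JJJ_P$. Such edges cover only edges of the same kind, and no set of them is merely permuted. Hence a later image of $I$ covers an edge that covers itself twice under some iterate. That edge contains infinitely many periodic points, and only finitely many are postcritical.
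\end{proof}

\begin{lemma}\label{lem:between}
\begin{enumerate}
\item Fix $N$. Let $x_n,y_n,z_n$ be critical points of $Q_n^N$ converging to $x,y,z$, with $z_n\in[x_n,y_n]$. Then $\wh z$ meets $[x,y]$.
\item Let $a,b$ and $s\in[a,b]$ be centers. If $n$ is large and $a_n,b_n$ lie in one component of $\KKK_{Q_n}$, then $s_n\in[a_n,b_n]$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Otherwise take the cut $\Gamma$ of Lemma \ref{lem:cut}. If $x$ is a center, then $x_n$ is its continuation, and likewise for $y$. So both $[x_n,z_n]$ and $[z_n,y_n]$ meet the arc $\Gamma_n\cap\KKK_{Q_n}$. Its intersection with $[x_n,y_n]$ is connected, so $z_n\in\Gamma_n$. This contradicts $z\notin\Gamma$.

(2) We may assume $s\ne a,b$. Take two cuts that separate $a$ from $b$ and meet only at $s$. The arc $[a_n,b_n]$ meets both continuations, and every arc from one to the other contains $s_n$.
\end{proof}

\section{The continuity of entropy function: cyclic polynomials}\label{sec:poly}

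\subsection{Upper semi-continuity}
Call $[x,y]$ a \emph{limit arc} if, for some $N$ and along some subsequence, $x$ and $y$ are limits of critical points of $Q_n^N$ lying in a common component of $\KKK_{Q_n}$.

\begin{proposition}\label{pro:upper}
If an invariant family $\AAA$ of arcs of $P$ contains all limit arcs, then $\limsup h(Q_n)\le h(\AAA)$. In particular, $\limsup h(Q_n)\le h(P)$.
\end{proposition}
\begin{proof}
An orbit in $\JJJ_P$ visits each critical point at most once. So the local degrees of all iterates of $P$ at Julia points have a common bound $D$.

Fix $N$, and pass to a subsequence realizing $\limsup_n\ell_N(Q_n)$. Choose an arc of $Q_n$ with $\ell_N(Q_n)$ laps, and let $Z_n$ be the set of critical points of $Q_n^N$ on it. Then $\ell_N(Q_n)\le1+\#Z_n$. We may assume that $Z_n$ is non-empty and that its points converge, the first to $x$ and the last to $y$. Then $[x,y]\in\AAA$.

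Each limit $z$ is a critical point of $P^N$, so $P^N(z)$ lies in the postcritical set ${\rm Post}_P$. At most $D$ points of $Z_n$ converge to $z$, because centers do not split. By Lemma \ref{lem:between}(1), $\wh z$ meets some lap $I$ of $[x,y]$.

Fix $I$ and $b\in{\rm Post}_P$, and count the points $z\in P^{-N}(b)$ with $\wh z\cap I\ne\emptyset$. Recall that $P^N$ maps $I$ homeomorphically onto an arc. If $b\in\JJJ_P$, there is at most one such $z$. If $b$ is the center of $\Omega$, then $I\cap P^{-N}(\Omega)$ is connected, and $I\cap P^{-N}(\partial\Omega)$ has at most two points. Each of these lies on the boundary of at most $D$ components of $P^{-N}(\Omega)$. So there are at most $2D+1$ such $z$.

Altogether,
\[
\limsup_{n\to\infty}\ell_N(Q_n)\le C\,\ell_N(\AAA),\qquad C=1+D(2D+1)\,\#{\rm Post}_P .
\]
By \eqref{eq:inf}, $\limsup h(Q_n)\le\frac1N\log(C\ell_N(\AAA))$. Now let $N\to\infty$.
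\end{proof}

\subsection{The limit inferior}
A \emph{star} at a Julia critical point $c$ is the union of $c$ and two or more external rays that land at $c$ and have the same image.

\begin{definition}\label{def:marking}
A \emph{marking} of $P$ is a collection $\Theta$ of stars such that, at every Julia critical point $c$:
\begin{itemize}
\item[(M1)] distinct stars at $c$ have no common ray and are unlinked;
\item[(M2)] two distinct points near $c$ that have the same image, and lie on no ray landing at $c$, are separated by a star.
\end{itemize}
An arc $\gamma$ is \emph{legal} if, for every $k\ge0$, no star of $\Theta$ separates two points of $P^k(\gamma)$. The legal arcs form an invariant family $\AAA_\Theta$. We put
\[
\mu(P)=\min_\Theta h(\AAA_\Theta).
\]
\end{definition}

Markings exist: at each $c$ take all lifts of one ray. There are finitely many, since finitely many rays land at each $c$. By (M2), $P$ is locally injective on a legal arc except at Fatou critical points. So Lemma \ref{lem:laps} applies to $\AAA_\Theta$, with $S$ the set of Fatou critical and postcritical points. We call the resulting edges \emph{$\Theta$-edges}.

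\begin{lemma}\label{lem:survive}
After passing to a subsequence, there is a marking $\Theta$ such that, for every $\Theta$-edge $[a,b]$, the points $a_n,b_n$ lie in one component of $\KKK_{Q_n}$.
\end{lemma}
\begin{proof}
We pass to subsequences freely. Write $G_n=G_{Q_n}$. Choose $\eta_n>0$ so small that continuations of points of $S$ lying in different components of $\KKK_{Q_n}$ lie in different components of $\{G_n<2\eta_n\}$.

\smallskip
\noindent\emph{I. Slits.} We join each critical value $w_n$ of $Q_n$ to $\infty$ by a \emph{slit}, a simple path along which $\max(G_n,\eta_n)$ does not decrease. Let $v=\lim w_n$.

If $v$ is a center, choose a stable point outside $\HHH_P$ on the boundary of its Fatou component. The slit is the continuation of the internal ray and one external ray landing there. Its limit meets $\HHH_P$ only at $v$.

If $v\in\JJJ_P$, choose escaping points $w_n'\to v$ of $Q_n$, and decrease $\eta_n$ below $G_n(w_n')$. Follow the straight segment from $w_n$ toward $w_n'$ until $G_n\ge\eta_n$. Then follow the gradient of $G_n$ upward, leaving each saddle in any ascending direction. These slits converge to a closed external ray landing at $v$. Indeed, their limit is a ray in the basin of infinity, because the B\"ottcher coordinates converge. It misses the Fatou components by Lemma \ref{lem:stable}. It contains no Julia point other than $v$, because a gradient line cannot cross the continuation of a cut separating that point from $v$.

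Order the slits, stop each one when it first meets an earlier one, and let $\sigma_n$ be their union. Each component of $\sigma_n$ is a tree with one unbounded branch. It converges to a single limit slit, since slits with different limits can meet only near a common starting point $v$. We note two consequences of the construction.
\begin{itemize}
\item[(a)] The complement of $\sigma_n$ in each plane is simply connected and contains no critical value. So $Q_n$ maps each component of the complement of $Q_n^{-1}(\sigma_n)$, called a \emph{sheet}, bijectively onto such a slit plane.
\item[(b)] If $t>\eta_n$ and $W$ is a component of $\{G_n<t\}$, then $W\setminus\sigma_n$ is connected. Indeed, each component of $\sigma_n\cap W$ is a tree with only one end on $\partial W$.
\end{itemize}

\smallskip
\noindent\emph{II. The marking.} Each component of $Q_n^{-1}(\sigma_n)$ is a tree. Above any fixed positive potential it consists, for large $n$, of disjoint smooth rays. So it converges to a union $T$ of lifts of one limit slit, all issuing from one point. If $T$ separates its plane, that point is critical. Then either $T$ is a star, or $T$ meets $\HHH_P$ only at a Fatou critical point.

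The stars so obtained are limits of disjoint trees, so they do not cross. Merge those that share a ray, and call the result $\Theta$. It satisfies (M1).

Two points that lie on no $T$ and are separated by no $T$ have neighborhoods contained in one sheet for large $n$. By (a), their images under $P$ are distinct. Near a Julia critical point $c$, only the sets $T$ issuing from $c$ are present. This gives (M2).

\smallskip
\noindent\emph{III. Lifting.} Let $[a,b]$ be a $\Theta$-edge. Choose interior points $a',b'$ of it in the Fatou components of $a,b$. They lie on no $T$. No star separates them, since $[a,b]$ is legal. No other $T$ does, since the interior of $[a,b]$ lies in $\HHH_P$ and contains no Fatou critical point. So for large $n$ they lie in one sheet, and in the Fatou components of $a_n,b_n$.

Fix $n$ large enough for all $\Theta$-edges. Let $C(t)$ be the statement that, for every $\Theta$-edge $[a,b]$, the points $a_n,b_n$ lie in one component of $\{G_n<t\}$. It is true for large $t$. Assume $C(\lambda t)$, with $t\ge2\eta_n$. Since $P([a,b])$ is a concatenation of $\Theta$-edges, $Q_n(a')$ and $Q_n(b')$ lie in one component $W$ of $\{G_n<\lambda t\}$. By (b) they are joined by a path in $W\setminus\sigma_n$. By (a) it lifts to a path from $a'$ to $b'$ in $\{G_n<t\}$. So $C(t)$ holds. By induction we reach $C(2\eta_n)$, which proves the lemma.
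\end{proof}

\begin{proposition}\label{pro:lower}
We have $\liminf h(Q_n)\ge\mu(P)$.
\end{proposition}
\begin{proof}
Pass to a subsequence realizing the limit inferior, take $\Theta$ from Lemma \ref{lem:survive}, and let $n$ be large. Let $e=[a,b]$ be a $\Theta$-edge, and let $s^0,\dots,s^k$ be the points of $S$ along $P(e)$. By Lemma \ref{lem:between}(2), the arc $[s^0_n,s^k_n]$ passes through $s^0_n,\dots,s^k_n$ in this order. So does every path with these endpoints in a tree made of arcs.

By induction, $[a_n,b_n]$ can be divided into $M^N(e)$ subarcs such that $Q_n^N$ sends the two ends of each to the continuations of the two ends of a $\Theta$-edge. A lap contains at most $\#S$ of the division points. Thus $\ell_N(Q_n)\ge M^N(e)/\#S$ for all $N$ and $e$. Hence $h(Q_n)\ge h(\AAA_\Theta)\ge\mu(P)$.
\end{proof}

\section{Capture of the Julia critical points}\label{sec:capture}

We now realize any prescribed markings by a perturbation. The local model comes from the Riemann existence theorem.

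Take disjoint simple paths from points $t_1,\dots,t_k\in\C$ to $\infty$. We again call them slits, with \emph{tips} $t_j$. Near $\infty$, their lifts under a monic polynomial of degree $m$ correspond to their lifts under $z^m$. Divide these $mk$ lifts into unlinked classes, each consisting of lifts of one slit. Assume that any two sectors between consecutive lifts that have the same image are separated by a class.

\begin{lemma}\label{lem:model}
There is $q\in\PPP_m$, with critical values among the tips, under which two lifts have the same finite endpoint exactly when they are in the same class. If the slits depend continuously on a parameter in a ball, $q$ can be chosen continuously. Moreover, $q\to z^m$ as the tips tend to $0$.
\end{lemma}
\begin{proof}
Draw disjoint trees in the plane, each joining one vertex to the ends at $\infty$ of the lifts in one class. Along the boundary of a complementary region, the images of the sectors follow each other in cyclic order, and by assumption each occurs once. So $z^m$ extends from a neighborhood of $\infty$ to a branched covering that maps every region homeomorphically onto the slit plane. Uniformizing the source, by a map tangent to the identity at $\infty$, gives $q$.

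The other assertions follow from two classical properties of the map sending $q\in\PPP_m$ to its critical values \cite[Chapter 5]{LZ}. It is a covering onto the configuration space when the branching type is fixed. It is proper, and $z^m$ is the only polynomial whose critical values all vanish.
\end{proof}

\begin{proposition}\label{pro:capture}
Let $f\in\NNN_d^{\rm pf}$, and choose a marking $\Theta_P$ of each $P\in\mathfrak C(f)$. There is a sequence $f_n\to f$ in $\NNN_d^{\rm pf}$ whose straightenings $Q_{P,n}\to P$, given by Lemma \ref{lem:straighten}, satisfy
\[
\limsup_{n\to\infty} h(Q_{P,n})\le h(\AAA_{\Theta_P})\qquad\text{for all }P\in\mathfrak C(f).
\]
Likewise, for a \pf $P\in\PPP_\delta$ and a marking $\Theta$, there are $Q_n\to P$ in $\PPP_\delta^{\rm ppf}$ with $\limsup h(Q_n)\le h(\AAA_\Theta)$.
\end{proposition}
\begin{proof}
Let $K$ be the union of the small Julia sets, and let $F:U\to V$ be the union of the polynomial-like cycles around them. For $g$ near $f$, let $K_g$ be the non-escaping set of the perturbed cycles. We transport rays and stars to $V$ by the straightening.

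\smallskip
\noindent\emph{I. The equations.} Among rational maps of degree $d$ fixing $\infty$, let $\Lambda$ be a small ball of dimension $2d-2$ through $f$, transverse to its affine conjugacy class. Let $X$ be the set of critical and postcritical points of $f$, and let $m_x$ be the local degree at $x$.

For $x\in X$ we choose a local coordinate $\zeta_{x,g}$, holomorphic in $g\in\Lambda$, which vanishes at a point $x(g)$ with $x(f)=x$. If $x$ is periodic, $x(g)$ is its continuation. In that case let $q_{x,g}\in\C^{m_x-1}$ be the list of the first $m_x-1$ derivatives of $g$ at $x(g)$. For the other points we proceed by induction on the preperiod. The family $\PPP_m$ is a versal unfolding of $z^m$ \cite[\S8]{AGV}. This means that we can arrange
\begin{equation}\label{eq:versal}
\zeta_{f(x),g}\circ g=q_{x,g}\circ\zeta_{x,g},\qquad q_{x,g}\in\PPP_{m_x}\cong\C^{m_x-1},
\end{equation}
with $q_{x,g}$ holomorphic in $g$ and $q_{x,f}=z^{m_x}$, the origin of $\C^{m_x-1}$.

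Put $\Phi(g)=(q_{x,g})_{x\in X}\in\C^{2d-2}$. The zeros of $\Phi$ have the same critical orbit relations as $f$, so a path of zeros through $f$ consists of Thurston equivalent maps. By Thurston rigidity \cite{DH3} they are M\"obius conjugate, as $f$ is not a Latt\`es map. Thus $f$ is an isolated zero of the holomorphic map $\Phi$, and it has positive local degree. We obtain Rouch\'e's theorem in the following form: if continuous maps $\Psi_n:\Lambda\to\C^{2d-2}$ tend uniformly to $0$, there are $f_n\to f$ with
\begin{equation}\label{eq:solve}
\Phi(f_n)=\Psi_n(f_n).
\end{equation}
Let $X^*\subset X$ consist of the strictly preperiodic points that fall on a repelling cycle in $K$. The components of $\Psi_n$ indexed by $X\setminus X^*$ are set equal to zero. We now define the others.

\smallskip
\noindent\emph{II. Slits at the periodic points.} Let $\alpha\in X\cap K$ be a repelling periodic point, and let $r$ be the period of its rays. Let $\psi_g$ be the branch of $g^{-r}$ fixing $\alpha(g)$. Consider a ray $R$ landing at $\alpha$. In the logarithmic B\"ottcher coordinate, $\psi_f$ is a homothety about the foot of $R$.

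The set $V\setminus K$ contains iterated preimages of roots, and their iterated $F$-preimages accumulate at this foot. Let $w$ be one of them, very close to the foot. Bend $R$ so that it ends with the straight segment from $w$ to the foot, and bend its lifts accordingly. This does not change how stars separate $K$.

Let $y=f^j(w)$ be the first point of the orbit of $w$ in $X$. Then $f^j$ is univalent near $w$, and $g^j(w(g))=y(g)$ defines a continuation $w(g)$. The piece of $R$ from $w$ to $\psi_f(w)$ is compact in $V\setminus K$. So, for small $\Lambda$, it moves continuously to a piece from $w(g)$ to $\psi_g(w(g))$ outside $K_g$. We may do this so that the piece and its images under the iterates of $\psi_g$ form a simple curve $R_g$, and different rays give disjoint curves. Each $R_g$ lands at $\alpha(g)$ and misses $K_g$.

The \emph{slit of $R$} is the union of the first $n$ pieces of $R_g$. Its tip $\psi_g^n(w(g))$ tends to $\alpha(g)$, uniformly in $g$.

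\smallskip
\noindent\emph{III. Slits at the points of $X^*$.} The rays at $x\in X^*$ are the lifts of the rays at $f(x)$. For $x\notin K$ we take this as a definition near $x$, and choose any stars at $x$ satisfying (M1) and (M2).

Suppose that disjoint slits have been defined at $f(x)$, one for each ray. View them in the coordinate $\zeta_{f(x),g}$, and prolong them to $\infty$ away from $0$. Apply Lemma \ref{lem:model}, taking as classes the stars at $x$ and the remaining single rays. The resulting polynomial $q$ is the $x$-component of $\Psi_n(g)$. Lift the original slits by $q$ to the coordinate $\zeta_{x,g}$, and remove the innermost piece of each lift. These are the slits at $x$, and they are again disjoint.

By induction on the preperiod, all tips tend to $0$ and $q\to z^{m_x}$, uniformly in $g$. So $\Psi_n$ is continuous and tends uniformly to $0$. Also, the outer end of each slit stays close to the ray that labels it.

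\smallskip
\noindent\emph{IV. Conclusion.} Let $f_n\to f$ solve \eqref{eq:solve}. It fixes $\infty$ and has $d$ superattracting fixed points $\xi_j$. Hence $1/(z-f_n(z))=\sum1/(z-\xi_j)$, and $f_n$ is a Newton map.

The critical points near $X\setminus X^*$ keep their finite orbits. By \eqref{eq:versal} and \eqref{eq:solve}, the polynomials of Step III represent $f_n$ itself. So each critical point near $X^*$ is mapped to a tip, and later to some $w(f_n)$. That point lies outside $K_{f_n}$ and is an iterated preimage of a root. Therefore $f_n\in\NNN_d^{\rm pf}$, and the only bounded critical points of $Q_{P,n}$ are the continuations of the Fatou critical points of $P$.

Let $T\in\Theta_P$. Before shortening, the lifts belonging to $T$ meet at a critical point. They miss $K_{f_n}$, since they are mapped into the curves $R_{f_n}$. Add the outer parts of the rays of $T$, slightly adjusted. We obtain trees outside $K_{f_n}$ whose legs converge uniformly to those of $T$. Hence $T$ separates no two points of a Hausdorff limit of continua in $K_{f_n}$.

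Now let $[a,b]$ be a limit arc of the sequence $Q_{P,n}$. Its ends are centers. Let $Z\subset\KKK_P$ be a Hausdorff limit of the arcs $[a_n,b_n]$. It contains the centers on $[a,b]$, by Lemma \ref{lem:between}(2). It contains the Julia points of $[a,b]$, because they separate $a$ from $b$ in $\KKK_P$. No star separates two points of any $P^k(Z)$, and stars miss the Fatou components. So $[a,b]$ is legal, and Proposition \ref{pro:upper} gives the required bound.

For a polynomial $P$, apply the same proof to $f=P$ and $K=\KKK_P$, taking $w\in R$ close to $\alpha$ and $w(g)=w$. The critical points near $X^*$ then escape, and the straightenings $Q_n$ are as required.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pro:key}]
The inequalities are Propositions \ref{pro:upper} and \ref{pro:lower}. For the equality, apply Proposition \ref{pro:capture} to a marking realizing $\mu(P)$.
\end{proof}

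\section{Continuity of the entropy function: Newton maps}\label{sec:newton}

\begin{lemma}\label{lem:reduction}
Let $f_n\to f$ in $\NNN_d^{\rm pf}$, with $f$ generic, and let $Q_{P,n}\to P$ be the straightenings given by Lemma \ref{lem:straighten}. Then
\[
h(f_n)-\max_{P\in\mathfrak C(f)}h(Q_{P,n})\longrightarrow0 .
\]
\end{lemma}
\begin{proof}
Since $f$ is generic, all iterated preimages of $\infty$ are stable. By Lemma \ref{lem:stable}, each boundary curve in (N1) is a uniform limit of closed curves in $\BBB_{f_n}$. Consequently:
\begin{itemize}
\item[$(*)$] if $z_n\notin\BBB_{f_n}$ converge to $z\notin\BBB_f$, then for large $n$ the fiber of $z_n$ lies in any given neighborhood of the fiber of $z$.
\end{itemize}

We keep the notation $K$, $V$, $K_g$ of Section \ref{sec:capture}, and take $\ov V$ free of fixed points of $f$. Then $K_{f_n}$ misses $\BBB_{f_n}$. By $(*)$, for large $n$ every fiber of $f_n$ that meets $K_{f_n}$ lies in the domain of the perturbed cycles. The same applies to its images, so it is contained in $K_{f_n}$. Thus the components of $K_{f_n}$ are fibers. The cycles of small Julia sets of $f_n$ inside $K_{f_n}$ therefore contribute exactly $\max_Ph(Q_{P,n})$ to formula \eqref{eq:newton} for $h(f_n)$.

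Consider any other cycle of small Julia sets of $f_n$, of period $p_n$. Its return map has degree at most $2^{2d-2}$, so it contributes at most $(2d-2)\log2/p_n$. It remains to show that $p_n\to\infty$.

Otherwise $p_n=k$ along a subsequence, and we may choose critical points $c_n\to c$ in these cycles. The critical point $c$ is not in the basin of a root, since $c_n$ is not. It is not an iterated preimage of $\infty$, since $f$ is generic. By $(*)$, the point $f^k(c)=\lim f_n^k(c_n)$ lies in the fiber of $c$. This fiber is thus periodic, and $c\in K$ by (N2). Apply $(*)$ to the points $f_n^j(c_n)$, $0\le j<k$. It shows that the whole cycle lies in the domain of the perturbed cycles, and hence in $K_{f_n}$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(1) By Lemma \ref{lem:reduction}, Proposition \ref{pro:upper} and \eqref{eq:newton}, every sequence $f_n\to f$ satisfies
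\[
\limsup h(f_n)\le\max_{P\in\mathfrak C(f)}h(P)=h(f).
\]
If $f$ is non-renormalizable, then $h(f)=0$, and continuity follows since $h\ge0$.

(2) By Lemma \ref{lem:reduction} and Proposition \ref{pro:lower}, $\liminf h(f_n)\ge\max_P\mu(P)$. Proposition \ref{pro:capture}, applied to minimizing markings, gives a sequence attaining this bound. Since $\mu(P)\le h(P)\le h(f)$, the function $h$ is continuous at $f$ exactly when $\mu(P)=h(P)=h(f)$ for some $P\in\mathfrak C(f)$. By Proposition \ref{pro:key}, the first of these equalities says that $h:\PPP_\dd^{\rm ppf}\to\R$ is continuous at $P$.

(3) Passing to a return map is a continuous map $\PPP_\dd^{\rm ppf}\to\PPP_\delta^{\rm ppf}$ that multiplies the entropy by $p$. So $(\star)$ implies the condition in (2).

Conversely, let $\mu(P)=h(P)=h(f)$, and suppose that all Julia critical points of $P$ lie in one plane. Let $P'$ be the return map to that plane. The other factors of $P$ are local homeomorphisms along the Julia set. So $P$ and $P'$ have the same markings, and the same legal arcs in that plane. Hence
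\[
\mu(P')=p\,\mu(P)=p\,h(P)=h(P'),
\]
and $(\star)$ follows from Proposition \ref{pro:key}.
\end{proof}

\section{A counterexample to the unrestricted converse}\label{sec:example}

\subsection{A polynomial of degree nine}
Consider a planar tree with five arms at a vertex $o$, at the following angles, measured in turns:
\begin{itemize}
\item at angle $0$, an arm $[o,u]$ with an interior vertex $\alpha$;
\item at angle $1/2$, an edge $[o,c]$, continued by edges $[c,l]$ and $[c,r]$ that leave it perpendicularly on opposite sides;
\item at angles $3/8$, $3/4$ and $1/4$, arms $A=[o,a]$, $A'=[o,a']$ and $B=[o,b]$.
\end{itemize}
The dynamics fixes $o,\alpha,u$, and sends $c\mapsto\alpha$ and $l,r\mapsto u$. The last three arms are mapped along the paths
\[
A:\ o\to a'\to o,\qquad A':\ o\to l\to a\to o,\qquad B:\ o\to r\to b\to o.
\]
Add the five turning points as vertices, and use the angle $1/2$ at all vertices of valence two. Give local degree two to the turning points and to $o,u,c$.

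Angles are multiplied by the local degree at every vertex. The only Julia vertices, $\alpha$ and $c$, are not adjacent. So this is an expanding abstract Hubbard tree. Every such tree is realized by a \pf polynomial \cite{Po}; here we obtain $P\in\PPP_9$.

The subtree $C=[o,u]\cup[o,l]\cup[o,r]$ is mapped onto $[o,u]$, where $P$ is injective. Modulo $C$, we have $A\mapsto2A'$, $A'\mapsto2A$ and $B\mapsto2B$. Hence $h(P)=\log2$.

The rays landing at $\alpha$ are fixed, so each sector between them contains a critical point. There are therefore exactly two. At $c$ there are four rays and two stars, which cross. One star \emph{cuts off $l$}: it separates $l$ from $o$ and $r$. The other cuts off $r$.

\begin{lemma}\label{lem:example}
The cyclic polynomial $\wh P=(P,P)$ satisfies $\mu(\wh P)=h(\wh P)$. Its return map $P^2\in\PPP_{81}$ satisfies $\mu(P^2)=0<h(P^2)$.
\end{lemma}
\begin{proof}
A marking of $\wh P$ consists of one star in each plane. If both cut off $l$, then $B$ is legal, because its images lie in $B\cup[o,r]\cup[o,u]$. Otherwise the star in some plane cuts off $r$. The copy of $A$ in that plane is then legal: its even images lie in $A\cup[o,l]\cup[o,u]$, and its odd images in $A'\cup[o,u]$. Both $A$ and $B$ have $\ell_N\ge2^N$. So $\mu(\wh P)=\log2=h(\wh P)$.

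The Julia critical points of $P^2$ are $c$ and its $P$-preimages, all simple. At $c$ choose the star cutting off $l$. At a preimage of $c$ in $A'$ choose the pullback of this star. At a preimage in $B$ choose the pullback of the other star. Complete the marking arbitrarily.

Then $A'$ and $B$ are illegal. So is $A$, because $P^2(A)\supset[o,l]$. The image of any edge of this marking is a legal arc with ends in $\{o,u,l,r,a,a',b\}$. It cannot end at $a$, $a'$ or $b$, so it lies in $C$. Hence the edges have bounded lap numbers, and $\mu(P^2)=0$ by Lemma \ref{lem:laps}.
\end{proof}

This marking of $P^2$ treats two preimages of $c$ differently, which no perturbation of the factors can do. The proof of \cite[Proposition 8.12]{Ga1} assumes that every capture surgery on a renormalization polynomial comes from one on $f$, and this is the step that fails.

\subsection{Embedding in a Newton map}

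\begin{proof}[Proof of Theorem \ref{thm:example}]
For $\beta\in\PPP_9$ near $\beta_0=z^9$, let $f_\beta$ be the Newton map of
\[
\mathsf p(z)=\int_0^z\beta(t^2-1)\,dt .
\]
This polynomial is odd and has simple roots, so $f_\beta$ is odd of degree $19$. Since $\mathsf p''=2z\beta'(z^2-1)$, the root $0$ has local degree three. The critical points other than roots are eight points near $1$ and their negatives. For $f_{\beta_0}$ they are the poles $\pm1$, of order nine.

The multiplier at $\infty$ is $\tau=19/18$. Let $L_\beta:\C\to\ov\C$ be the linearizing map, with $f_\beta(L_\beta(t))=L_\beta(\tau t)$ and $L_\beta(t)\sim1/t$ at $0$. Near $1$, the function $L_\beta^{-1}\circ f_\beta$ is $\beta(z^2-1)$ times a non-vanishing function. As in \eqref{eq:versal}, write it as $q_\beta\circ\zeta_\beta$ with $q_\beta\in\PPP_9$. Differentiating in $\beta$ and reducing modulo $(z-1)^8$ shows that $\beta\mapsto q_\beta$ is locally biholomorphic at $\beta_0$.

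Choose $t_0$ with $L_{\beta_0}(t_0)=-1$. It is not a critical point of $L_{\beta_0}$, since $-1$ is not postcritical for $f_{\beta_0}$. So $\chi_\beta(t)=\zeta_\beta(-L_\beta(t))$ has a simple zero $t(\beta)$ near $t_0$. Put $\kappa=\chi_{\beta_0}'(t_0)$. In the coordinate $\zeta_\beta$, the map $-f_\beta^{n+1}$ is $\chi_\beta(\tau^nq_\beta(\zeta))$.

Choose $\varepsilon=\varepsilon_n$ with $\kappa\tau^n\varepsilon^8=1$. For large $n$ and $Q\in\PPP_9$ near $P$, the implicit function theorem gives $\beta=\beta_n(Q)\to\beta_0$, holomorphic in $Q$, with
\[
q_\beta(\zeta)=\varepsilon^9Q(\zeta/\varepsilon)+\tau^{-n}t(\beta).
\]
In the coordinate $x=\zeta/\varepsilon$, the map $-f_\beta^{n+1}$ becomes
\[
F_{n,Q}(x)=\varepsilon^{-1}\chi_\beta\bigl(t(\beta)+\varepsilon Q(x)/\kappa\bigr).
\]
This converges to $Q(x)$, locally uniformly in $(Q,x)$.

The eight critical orbit relations of $P$ are holomorphic equations in $Q$, and $P$ is an isolated solution by rigidity. By Rouch\'e's theorem there are $Q_n\to P$ such that $F_{n,Q_n}$ satisfies them. By Lemma \ref{lem:straighten}, the straightenings of $F_{n,Q_n}$ tend to $P$. They satisfy the same relations, so they equal $P$ for large $n$.

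Let $f$ be the corresponding Newton map, and $K$ the filled Julia set of this restriction of $-f^{n+1}$. Then $f^{n+1}(K)=-K$, and $K\cup(-K)$ contains all critical points other than the roots. So $f$ is \pf and generic. The set $K$ lies in a fiber whose period $k$ divides $2n+2$.

We claim that $k=2n+2$ for large $n$. The two fixed internal rays of the root $0$ close up to a Jordan curve in $\BBB_f$, whose sides are exchanged by $z\mapsto-z$. Let $s_j=\pm1$ record the side containing $f^j(K)$. Then
\[
s_{j+k}=s_j,\qquad s_{j+n+1}=-s_j.
\]
By Lemma \ref{lem:stable}, the curve converges to that of $f_{\beta_0}$ as $n\to\infty$. So $f$ preserves each side in a neighborhood of $\infty$ independent of $n$. Hence $s_j$ is constant for $1\le j\le n-O(1)$. This forces $k\ge n-O(1)$, and $k=n+1$ is impossible. The claim follows.

The return map of the fiber therefore has degree $81$, as it does on $K$. So the fiber equals $K$. Thus $\mathfrak C(f)$ has the single element
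\[
(P,{\rm id},\dots,{\rm id},P,{\rm id},\dots,{\rm id}),
\]
and every renormalization polynomial of $f$ is conjugate to $P^2$. Inserting the identities divides both $\mu(\wh P)$ and $h(\wh P)$ by $n+1$. By Lemma \ref{lem:example} and Theorem \ref{thm:main}, $h$ is continuous at $f$. By Lemma \ref{lem:example} and Proposition \ref{pro:key}, $h:\PPP_{81}^{\rm ppf}\to\R$ is discontinuous at $P^2$.
\end{proof}

\begin{thebibliography}{DLSS}

\bibitem[AGV]{AGV} V. I. Arnold, S. M. Gusein-Zade and A. N. Varchenko, \emph{Singularities of differentiable maps, I}, Birkh\"auser, 1985.

\bibitem[CT]{CT} G. Cui and L. Tan, \emph{A characterization of hyperbolic rational maps}, Invent. Math. 183 (2011), 451--516.

\bibitem[DH1]{DH1} A. Douady and J. H. Hubbard, \emph{\'Etude dynamique des polyn\^omes complexes}, Publ. Math. Orsay, 1984--85.

\bibitem[DH2]{DH2} A. Douady and J. H. Hubbard, \emph{On the dynamics of polynomial-like mappings}, Ann. Sci. \'Ec. Norm. Sup. 18 (1985), 287--343.

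\bibitem[DH3]{DH3} A. Douady and J. H. Hubbard, \emph{A proof of Thurston's topological characterization of rational functions}, Acta Math. 171 (1993), 263--297.

\bibitem[DLSS]{DLSS} K. Drach, R. Lodge, D. Schleicher and M. Sowinski, \emph{Puzzles and the Fatou--Shishikura injection for rational Newton maps}, Trans. Amer. Math. Soc. 374 (2021); arXiv:1805.10746.

\bibitem[DS]{DS} D. Dudko and D. Schleicher, \emph{Core entropy of quadratic polynomials}, Arnold Math. J. 6 (2020), 333--385.

\bibitem[Ga1]{Ga1} Y. Gao, \emph{On the core entropy of Newton maps}, arXiv:1906.01523; Sci. China Math. 67 (2024), 77--128. Statements and numbering are those of the arXiv version; we have not compared it with the journal version.

\bibitem[Ga2]{Ga2} Y. Gao, \emph{Continuity of biaccessibility dimension for polynomials}, arXiv:2610.22870.

\bibitem[GT]{GT} Y. Gao and G. Tiozzo, \emph{The core entropy for polynomials of higher degree}, J. Eur. Math. Soc. 24 (2022), 2555--2603.

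\bibitem[GM]{GM} L. Goldberg and J. Milnor, \emph{Fixed points of polynomial maps, II}, Ann. Sci. \'Ec. Norm. Sup. 26 (1993), 51--98.

\bibitem[IK]{IK} H. Inou and J. Kiwi, \emph{Combinatorics and topology of straightening maps, I}, Adv. Math. 231 (2012); arXiv:0809.1262.

\bibitem[LZ]{LZ} S. Lando and A. Zvonkin, \emph{Graphs on surfaces and their applications}, Springer, 2004.

\bibitem[LMS]{LMS} R. Lodge, Y. Mikulich and D. Schleicher, \emph{Combinatorial properties of Newton maps}, Indiana Univ. Math. J. 70 (2021); arXiv:1510.02761.

\bibitem[Mc]{Mc} C. McMullen, \emph{The Mandelbrot set is universal}, in: The Mandelbrot set, theme and variations, Cambridge Univ. Press, 2000.

\bibitem[MT]{MT} J. Milnor and W. Thurston, \emph{On iterated maps of the interval}, Lecture Notes in Math. 1342, Springer, 1988, 465--563.

\bibitem[MS]{MS} M. Misiurewicz and W. Szlenk, \emph{Entropy of piecewise monotone mappings}, Studia Math. 67 (1980), 45--63.

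\bibitem[PT]{PT} K. Pilgrim and L. Tan, \emph{Rational maps with disconnected Julia set}, Ast\'erisque 261 (2000).

\bibitem[Po]{Po} A. Poirier, \emph{Hubbard trees}, Fund. Math. 208 (2010), 193--248.

\bibitem[Ti]{Ti} G. Tiozzo, \emph{Continuity of core entropy of quadratic polynomials}, Invent. Math. 203 (2016), 891--921.

\end{thebibliography}

\end{document}
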